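\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dT}{\dim_{\mathrm T}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\dS}{\dim_{\mathrm S}}
\newcommand{\uB}{\overline{\dim}_{\mathrm B}}
\newcommand{\lB}{\underline{\dim}_{\mathrm B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}

\title{Dimension of generic images for every modulus of continuity}
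\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balka, Farkas, Fraser and Hyde computed the topological, Hausdorff, packing and box dimensions of the image of a compact metric space $X$ under a typical continuous map into $\R^n$. We compute all of them for a typical map with any prescribed modulus of continuity. This includes Lipschitz and H\"older maps, and the earlier formulae are those obtained for all sufficiently large moduli. No assumption on $X$ is made beyond compactness.

The typical Hausdorff and lower box dimensions are always equal and always an integer, namely the minimum of $n$ and a bi-Lipschitz invariant which does not depend on $n$. The typical packing and upper box dimensions are dimension profiles, and the typical topological dimension is unaffected by the modulus. As an application, a typical $1$-Lipschitz image of a compact purely $k$-unrectifiable space of finite $k$-dimensional measure has Hausdorff dimension at most $k-1$.
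\end{abstract}

\section{Introduction}

Throughout, $(X,d)$ is a non-empty compact metric space and $C_n(X)$ is the space of continuous maps $X\to\R^n$ with the supremum norm. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The space $C_n(X)$ is the union of the closed subsets
\[
C_n^\omega(X)=\{f\in C_n(X): |f(x)-f(y)|\leq\omega(d(x,y))\text{ for all }x,y\in X\},
\]
where $|\cdot|$ is the Euclidean norm. Each of these is a complete metric space, so we may ask:
\begin{center}
\emph{How large is $f(X)$ when $f$ is a typical element of $C_n^\omega(X)$?}
\end{center}
For $C_n(X)$ itself the answer was found in \cite{BFFH}, and it depends only on the topology of $X$. We answer the question for every $X$, $n$ and $\omega$, and for all five dimensions considered there.

A map in $C_n(X)$ can be redefined almost at will on a small set. Once a modulus is fixed this is no longer possible, and the geometry of $X$ becomes visible. For instance, for every $\omega$ there is a Cantor set whose typical image has Hausdorff dimension $1$, rather than $0$. Nevertheless, the typical Hausdorff dimension remains an integer, and it still has the form $\min\{n,k\}$ with $k$ independent of $n$.

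\subsection{Genericity, dimension and earlier work}\label{prelims}

We call a property \emph{typical} in a complete metric space if it holds on a residual set. We write $\dT$, $\dH$, $\dP$, $\lB$ and $\uB$ for the topological, Hausdorff, packing, lower box and upper box dimensions, and $\Hm^s$ and $\Lm^n$ for Hausdorff and Lebesgue measure; see \cite{falconer,HW}. The inequalities $\dT\leq\dH\leq\lB$ will be used freely. Our starting point is \cite[Theorem 2.1]{BFFH}, whose topological part sharpens work of Kato \cite{kato}.

\begin{thm}[Balka--Farkas--Fraser--Hyde]\label{old}
If $X$ is uncountable, then a typical $f\in C_n(X)$ satisfies $\dP f(X)=\uB f(X)=n$ and
\[
\dT f(X)=\dH f(X)=\lB f(X)=\min\{n,\dT X\}.
\]
\end{thm}

The fibres of typical maps have since been studied by Balka \cite{balka} in $C_n(X)$, and by Buczolich, Maga and V\'ertesy \cite{BMV} in $C_1^\omega(X)$ with $\omega(r)=r^\alpha$. For images, the closest results concern the space $L_n(X)$ of $1$-Lipschitz maps, which is the case $\omega(r)=r$. The following theorem is due to Bate \cite{bate}, under a density hypothesis which was removed by Bate and Weigt \cite{BW}; see \cite[Theorem 1.2]{takac}.

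\begin{thm}[Bate, Bate--Weigt]\label{batethm}
If $X$ is purely $k$-unrectifiable and $\Hm^k(X)<\infty$, then $\Hm^k(f(X))=0$ for a typical $f\in L_n(X)$. If $X$ has a $k$-rectifiable subset of positive $\Hm^k$ measure and $n\geq k$, then $\Hm^k(f(X))>0$ on a dense open subset of $L_n(X)$.
\end{thm}

Tak\'a\v{c} \cite{takac} considered whether the first conclusion can be improved to $\dH f(X)\leq k-1$. He observed that it can for compact planar sets with $k=1$. In general he proved that if $X$ has a $(k-1)$-dimensional weak tangent field and $\mu$ is a finite measure, then a typical $f$ sends \emph{$\mu$-almost all} of $X$ into a set of dimension at most $k-1$. He also introduced a stabilised Hausdorff dimension of measures and showed that in Euclidean space it is an integer. A different integrality theorem, for the infimum of the Hausdorff dimension over bi-H\"older changes of metric, is due to Kovalev \cite{kovalev}.

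Our upper bounds build on a recent result of G\'asp\'ar \cite[Corollary 1.15]{gaspar}.

\begin{thm}[G\'asp\'ar]\label{gasparthm}
A compact Lebesgue null set in $\R^n$ can be mapped into finitely many hyperplanes by $1$-Lipschitz self-maps of $\R^n$ arbitrarily close to the identity.
\end{thm}

Two further notions of dimension appear in our results. Recall that $q$ is a \emph{stable value} of $f\in C_k(X)$ if it is a value of every map sufficiently close to $f$. By \cite[Theorems VI 1 and VI 2]{HW}, for $k\geq1$,
\begin{equation}\label{stablevalues}
\dT X\geq k\iff\text{some $f\in C_k(X)$ has a stable value.}
\end{equation}
The first notion is a metric counterpart of this.

\begin{defn}
A map $f\colon X\to\R^k$ is \emph{null} if $\Lm^k(f(X))=0$. The \emph{stable dimension} $\dS X\in\{0,1,\dots,\infty\}$ is the supremum of the integers $k\geq 1$ for which the null maps are not dense in $L_k(X)$, where $\sup\emptyset=0$.
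\end{defn}

The second is the dimension profile of Falconer and Howroyd \cite{FH,howroyd}. We use Falconer's formulation \cite{capacity}, which makes sense in any metric space. For $s,r>0$ and non-empty compact $E\subseteq X$, let
\[
\Capa_r^s(E)^{-1}=\inf_\mu\iint\min\Big\{1,\frac{r^s}{d(x,y)^s}\Big\}\,d\mu(x)\,d\mu(y),
\]
where $\mu$ ranges over the Borel probability measures on $E$, and put
\[
\uB^sE=\limsup_{r\to0}\frac{\log\Capa^s_r(E)}{-\log r},\qquad
\dP^sX=\inf\sup_i\uB^sE_i .
\]
The last infimum is over the countable covers of $X$ by compact sets $E_i$.

\section{Results in the Baire category setting}\label{results}

Write $X_\omega$ for $X$ with the metric $\omega\circ d$, so that $C_n^\omega(X)=L_n(X_\omega)$. Our main result is the following.

\begin{thm}\label{main}
For every $X$, $n$ and $\omega$, a typical $f\in C_n^\omega(X)$ satisfies
\begin{gather*}
\dT f(X)=\min\{n,\dT X\},\\
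\dH f(X)=\lB f(X)=\min\{n,\dS X_\omega\},\\
\dP f(X)=\dP^nX_\omega\qquad\text{and}\qquad\uB f(X)=\uB^nX_\omega .
\end{gather*}
The last two values are the largest attained by any map in $C_n^\omega(X)$.
\end{thm}

This is proved in Subsection \ref{mainproof}. For $\omega(r)=r^\alpha$ we have $\dP^nX_\omega=\alpha^{-1}\dP^{\alpha n}X$, which for Euclidean $X$ is Xiao's formula \cite{xiao} for the image under fractional Brownian motion of index $\alpha$. The middle line of Theorem \ref{main} comes from a more precise statement. A \emph{$k$-plane} is an affine subspace of dimension $k$, and a \emph{gauge} is a non-decreasing function $h\colon(0,\infty)\to(0,\infty)$ with $h(0+)=0$.

\begin{thm}\label{structure}
Let $k=\min\{n,\dS X_\omega\}$. In the space $C_n^\omega(X)$:
\begin{itemize}
\item[(1)] the maps whose image lies in finitely many $k$-planes are dense;
\item[(2)] the maps with $\Hm^k(f(X))=0$ are nowhere dense;
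\item[(3)] for any gauge $h$, the set $\{f:\Hm^h(f(X))=0\}$ is residual if $\liminf_{r\to0}h(r)/r^k=0$, and nowhere dense otherwise.
\end{itemize}
\end{thm}

We prove Theorem \ref{structure} in Subsection \ref{structureproof}. The next result collects the basic properties of the stable dimension.

\begin{thm}\label{properties}
\begin{itemize}
\item[(1)] The null maps are dense in $L_k(X)$ if and only if $k>\dS X$.
\item[(2)] The stable dimension is a bi-Lipschitz invariant.
\item[(3)] For every $\omega$ we have $\dT X\leq\dS X_\omega\leq\dH X$.
\item[(4)] For every $\omega$ there is a Cantor set $X\subseteq[0,1]$ of positive length with $\dS X_\omega=1$.
\end{itemize}
\end{thm}

Thus $\dS X_\omega=\dT X$ for all $\omega$ whenever $\dH X<\dT X+1$, as for cubes, the Koch curve and the Sierpi\'nski carpet. On the other hand, for $\omega(r)=r^\alpha$ the typical image of the set in (4) has topological dimension $0$, Hausdorff dimension $1$ and packing dimension $\min\{n,1/\alpha\}$.

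In Euclidean space the stable dimension has a direct geometric meaning. We also obtain, for compact spaces, the improvement of Theorem \ref{batethm} discussed above, with no exceptional set.

\begin{cor}\label{unrect}
\begin{itemize}
\item[(1)] If $X\subseteq\R^m$, then $\dS X$ is the least $k$ such that $1$-Lipschitz maps $X\to\R^m$ arbitrarily close to the inclusion send $X$ into finitely many $k$-planes.
\item[(2)] If $X$ is purely $k$-unrectifiable and $\Hm^k(X)<\infty$, then a typical $f\in L_n(X)$ satisfies $\dH f(X)=\lB f(X)\leq k-1$.
\end{itemize}
\end{cor}

Finally, typicality in $C_n(X)$ is the same as typicality for all large moduli.

\begin{prop}\label{transfer}
A set $\mathcal R\subseteq C_n(X)$ with the Baire property is residual if and only if there is a modulus $\omega_0$ such that $\mathcal R\cap C_n^\omega(X)$ is residual in $C_n^\omega(X)$ for every modulus $\omega\geq\omega_0$.
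\end{prop}

In particular, for uncountable $X$ and all large $\omega$, the formulae of Theorem \ref{main} reduce to those of Theorem \ref{old}. The last three results are proved in Subsection \ref{remaining}.

\section{Proofs}

Replacing $X$ by $X_\omega$, we work with $L_n=L_n(X)$ until Subsection \ref{remaining}. We write $\B$ for the closed unit ball of $\R^n$, $\|\cdot\|$ for the operator norm, and
\[
\nabla F(x,y)=\frac{F(x)-F(y)}{d(x,y)}\qquad(x\neq y).
\]
A statement holds \emph{for close pairs} if, for some $r>0$, it holds whenever $0<d(x,y)\leq r$. A \emph{cut-off} for a compact set $K$ in an open set $U\supseteq K$ is a Lipschitz function $\chi\colon X\to[0,1]$ which equals $1$ near $K$ and has $\supp\chi\subseteq U$. We often use the trivial estimate
\begin{equation}\label{far}
|\nabla G(x,y)|\leq\Lip F+2\|G-F\|_\infty/r\qquad\text{if }d(x,y)\geq r,
\end{equation}
and the following $1$-Lipschitz self-maps of Euclidean space:
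\[
\Theta_\eps(p)=\max\{0,1-\eps/|p|\}\,p,\qquad
\Phi_\delta(p)=\big(\operatorname{dist}(p_i,\delta\mathbb Z)\big)_i .
\]
The map $\Theta_\eps$ moves points by at most $\eps$ and vanishes where $|p|\leq\eps$. Hence, for any $x_0\in X$, the maps $F$ which are constant near $x_0$ and have $\Lip F<1$ are dense in $L_n$.

\subsection{Collapsing and patching}

We first extend Theorem \ref{gasparthm} to every codimension. A map is \emph{piecewise affine} if its domain is covered by finitely many closed convex polyhedra on each of which it is affine.

\begin{lma}\label{collapse}
Let $1\leq k\leq n$, let $E\subseteq\R^n$ be compact with $\Hm^k(E)=0$, and let $\eps>0$. There is a piecewise affine $1$-Lipschitz map $c\colon\R^n\to\R^n$ which moves points by at most $\eps$ and sends a neighbourhood of $E$ into finitely many $(k-1)$-planes.
\end{lma}

\begin{proof}
(i) We first find such a map sending $E$ into finitely many hyperplanes. This is G\'asp\'ar's theorem, and the use of the proximal map of a polyhedral function is his idea. We include a short proof.

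Let $Q\subseteq\eps\B$ be a closed cube. As $E$ is compact and Lebesgue null, for small $r$ a maximal $r$-separated set $\{x_1,\dots,x_N\}\subseteq E$ satisfies $N\Lm^n(2r\B)<\Lm^n(Q)$. For $b\in\R^N$ let $w(p)=\max_i(x_i\cdot p+b_i)$, and let $Q_i$ be the polyhedron of those $p\in Q$ where the $i$th term is maximal. As in Minkowski's existence theorem for polytopes, choose $b$ to minimise $\int_Qw$ subject to $\sum b_i=0$. This function of $b$ is coercive on that hyperplane and has continuous partial derivatives $\Lm^n(Q_i)$. So $\Lm^n(Q_i)=\Lm^n(Q)/N$ for every $i$. Define
\[
v(y)=\max_{p\in Q}\big(p\cdot y+\tfrac12|p|^2-w(p)\big).
\]
The expression in brackets is convex on each $Q_i$, so only the vertices of the $Q_i$ matter. Thus $v$ is a maximum of finitely many affine functions with gradients in $Q$. Its proximal map $c=(\mathrm{id}+\partial v)^{-1}$ is $1$-Lipschitz and piecewise affine, and $x-c(x)\in\partial v(c(x))\subseteq Q$.

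Suppose that $x\in E$ and that $v$ is differentiable at $y=c(x)$. Then the maximum defining $v(y)$ is attained at $p=x-y$, which says that
\[
w(q)-w(p)\geq x\cdot(q-p)+\tfrac12|q-p|^2\qquad(q\in Q).
\]
Choose $i$ with $|x_i-x|\leq r$. For $q\in Q_i$ we also have $w(q)-w(p)\leq x_i\cdot(q-p)$, and hence $|q-p|\leq2r$. This contradicts $\Lm^n(Q_i)>\Lm^n(2r\B)$. So $c(E)$ lies in the set where $v$ is not differentiable, which is covered by finitely many hyperplanes.

(ii) Fix $k$, and call a compact set \emph{collapsible} if the conclusion of the lemma holds for it for every $\eps$. A union of two collapsible sets $E_1,E_2$ is collapsible. Indeed, let $c_1$ work for the $2r$-neighbourhood of $E_1$, and let $c_2$ work for $E_2$ and move points by less than $r$. Then $c_1\circ c_2$ works for both sets, since $c_1$ sends each $(k-1)$-plane into finitely many such planes.

Now use induction on $n$, beginning with the trivial case $n=k-1$. If $n\geq k$, then (i) gives $c$ such that $c(E)$ is a finite union of compact $\Hm^k$-null subsets of hyperplanes. Each of these is collapsible in its hyperplane, and hence in $\R^n$, by applying $\Theta_\eps$ to the normal coordinate. So $c(E)$ is collapsible, and composing with $c$ finishes the proof.
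\end{proof}

Let $U\subseteq X$ be open and $K\subseteq U$ compact. A bounded map $F\colon U\to\R^n$ is \emph{$(k,\lambda)$-reducible on $K$} if it is a uniform limit of $\lambda$-Lipschitz maps $G\colon U\to\R^n$ with $\Hm^k(G(K))=0$. This property passes to uniform limits. By rescaling, it follows from $(k,\lambda')$-reducibility for all $\lambda'>\lambda$.

\begin{lma}\label{patch}
Let $F\colon X\to\R^n$ be $\lambda$-Lipschitz, let $K\subseteq X$ be compact, and let $P$ be a finite union of planes of dimension less than $k\leq n$. Suppose that $K\setminus F^{-1}(P)$ is covered by finitely many disjoint open sets $U_i$, and that $F|_{U_i}$ is $(k,\lambda)$-reducible on each compact subset of $(K\cap U_i)\setminus F^{-1}(P)$. Then $F$ is $(k,\lambda)$-reducible on $K$.
\end{lma}

\begin{proof}
Let $E=P\cap F(X)$. By Lemma \ref{collapse} there are a $1$-Lipschitz map $c$, as close to the identity as we wish, and $r>0$ such that $c$ sends the $2r$-neighbourhood of $E$ to an $\Hm^k$-null set. The sets
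\[
K_i=\{x\in K\cap U_i:\operatorname{dist}(F(x),E)\geq r\}
\]
are compact. Let $\chi_i$ be a cut-off for $K_i$ in $U_i$. For $\delta<r$ choose $\lambda$-Lipschitz maps $G_i\colon U_i\to\R^n$ within $\delta$ of $F$ with $\Hm^k(G_i(K_i))=0$, and put $G=F+\sum\chi_i(G_i-F)$. Then $\Hm^k(c(G(K)))=0$.

On $U_i$ we have $G=(1-\chi_i)F+\chi_iG_i$, so $|\nabla G|\leq\lambda+\delta\Lip\chi_i$ there. A sufficiently close pair of points either lies in a single $U_i$ or avoids all the supports. With \eqref{far} this gives $\Lip(c\circ G)\leq\lambda+O(\delta)$, and the lemma follows.
\end{proof}

\begin{lma}\label{fold}
Let $F\colon X\to\R^n$ be $\lambda$-Lipschitz and let $U$ be an open neighbourhood of the compact set $K$. If $\Phi_\delta\circ F|_U$ is $(n,\lambda)$-reducible on $K$ for some $\delta>0$, then so is $F$.
\end{lma}

\begin{proof}
On each open cube $Q$ of the grid $\delta\mathbb Z^n$, the map $\Phi_\delta$ agrees with an isometry of $\R^n$. Apply Lemma \ref{patch} to the sets $U\cap F^{-1}(Q)$, with $P$ the union of the grid hyperplanes which meet $F(X)$.
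\end{proof}

\subsection{Proofs concerning the stable dimension}

The aim of this subsection is the following result.

\begin{prop}\label{monotone}
If the null maps are dense in $L_m(X)$, then they are dense in $L_n(Y)$ for every $n\geq m$ and every $Y$ which is bi-Lipschitz equivalent to $X$.
\end{prop}

The difficulty is that perturbing $m$ of the $n$ coordinates can increase the Lipschitz constant by a fixed factor. We therefore pass through two conditions in which the constants do not matter. Let $\mathcal S$ be the set of symmetric positive semidefinite $n\times n$ matrices of trace $1$.
\begin{itemize}
\item[(A)] There is $L\geq1$ such that every $F\in L_n$ is a uniform limit of $L$-Lipschitz null maps.
\item[(B)] For every $\eps\in(0,1)$ there is $\Lambda$ with the following property. For all $F\in L_n$ and $\delta>0$ there are Lipschitz maps $A\colon X\to\mathcal S$ and $V\colon X\to\R^n$ with $\Lip V\leq\Lambda$, $\|V\|_\infty\leq\delta$ and
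\[
|\nabla V(x,y)-A(x)\nabla F(x,y)|\leq\eps\quad\text{for close pairs.}
\]
\end{itemize}
By rescaling, both conditions are bi-Lipschitz invariant. We show that they follow from the hypothesis of Proposition \ref{monotone}, and then that they imply density of the null maps in $L_n$. The first proof uses de Leeuw's representation of functionals on Lipschitz spaces to build operators resembling Weaver's derivations (see \cite{weaver}), together with the variational argument behind John's ellipsoid theorem.

\begin{lma}\label{duality}
If the null maps are dense in $L_m$ and $n\geq m$, then \textup{(A)} and \textup{(B)} hold.
\end{lma}

\begin{proof}
Perturbing the first $m$ coordinates gives (A) with $L=2$. For (B), put $\beta=2(2/\eps)^m$ and $\Lambda=31\beta/\eps$, and suppose that the required maps do not exist for some $F$ and $\delta$. Call $V\colon X\to\R^n$ \emph{admissible} if $\Lip V\leq\Lambda$ and $\|V\|_\infty\leq\delta$.

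\medskip
(i) \emph{A derivative.} Let $\Omega=\{(x,y)\in X^2:x\neq y\}$. For bounded $u\colon\Omega\to\R^n$ let $\|u\|_0=\limsup_{d(x,y)\to0}|u(x,y)|$. The functions $A(x)\nabla F-\nabla V$, with $A\colon X\to\mathcal S$ Lipschitz and $V$ admissible, form a convex set on which $\|\cdot\|_0\geq\eps$. By the Hahn--Banach theorem there is a linear functional $T$ with $|T(u)|\leq\|u\|_0$ which is at least $\eps$ on this set. In particular, for all such $A$ and $V$,
\begin{equation}\label{separate}
T(A\nabla F)\geq\eps\qquad\text{and}\qquad T(\nabla V)\leq1.
\end{equation}
Extend bounded functions to the Stone--\v{C}ech compactification of the discrete set $\Omega$. By the Riesz theorem, $T(u)=\int u\cdot\sigma\,d\pi$, where $|\sigma|\leq1$ and $\pi$ is a probability measure carried by the set where the extension of $d$ vanishes. Let $p$ be the extension of $(x,y)\mapsto x$, and let $\mu$ be the image of $\pi$ under $p$.

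For Lipschitz $H\colon X\to\R^q$, let $DH$ be the conditional expectation of the $q\times n$ matrix $\nabla H\,\sigma^\top$ given $p$, regarded as a function on $(X,\mu)$. Then:
\begin{itemize}
\item $D$ is linear, $\|DH\|\leq\Lip H$, and $T(A\nabla H)=\int\tr(A\,DH)\,d\mu$ when $q=n$, for every continuous matrix function $A$;
\item $\|D(BH)-B\,DH\|\leq\Lip B\,\|H\|_\infty$ for Lipschitz matrix functions $B$;
\item if $\xi\cdot H$ is constant on an open set, then $\xi^\top DH=0$ almost everywhere on that set.
\end{itemize}
Write $D'H$ for the first $m$ columns of $DH$.

By approximation in $L^1(\mu)$, the inequality $\int\tr(A\,DF)\,d\mu\geq\eps$ holds for all Borel $A\colon X\to\mathcal S$. Hence $\int\min_{|e|=1}e\cdot DF\,e\,d\mu\geq\eps$, and the set $S$ where this minimum is at least $\eps/2$ has $\mu(S)\geq\eps/2$. If $F'\in L_m$ consists of the first $m$ coordinates of $F$, then on $S$ all singular values of $D'F'$ are at least $\eps/2$.

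\medskip
(ii) \emph{Maximising the determinant.} There are a rational $t\in(0,1)$ and $\theta\in(0,1/2)$, depending only on $m$, such that for every singular $m\times m$ matrix $R$,
\begin{equation}\label{john}
\det\big((1-t)I+tR^\top R\big)\leq(1-\theta)^{-2}\quad\Longrightarrow\quad\tr R\leq m-\tfrac12 .
\end{equation}
This is trivial for $m=1$. If $m\geq2$ and $\tr R>m-\frac12$, then the singular values $s_1,\dots,s_m$ of $R$ have sum greater than $m-\frac12$. The determinant equals $\prod(1+t(s_j^2-1))$, which is increasing in each $s_j$, so we may decrease them until the sum is $m-\frac12$. As one of them is zero, $\sum s_j^2\geq(m-\frac12)^2/(m-1)=m+\frac1{4(m-1)}$. The product is therefore at least $1+\frac t{4(m-1)}-O_m(t^2)$, which proves \eqref{john}.

Let $J$ be the essential supremum of the family $\{|\det D'H|:H\in L_m\}$. It is the supremum of a countable subfamily, and $J\geq(\eps/2)^m$ on $S$. So there are finitely many disjoint compact sets $S_i\subseteq S$, of total measure at least $\eps/4$, and maps $H_i\in L_m$ with $|\det D'H_i|\geq(1-\theta)J$ on $S_i$. Put $B_i=(D'H_i)^{-1}$ on $S_i$ and $B_i=0$ elsewhere. Since $\|D'H_i\|\leq1$, we have $\|B_i\|\leq\beta$.

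Let $H\in L_m$ and $Z=(\sqrt{1-t}\,H_i,\sqrt t\,H)\in L_{2m}$. If $\Pi$ is an $m\times2m$ matrix with orthonormal rows, then $\Pi Z\in L_m$, so $|\det(\Pi D'Z)|\leq J$ almost everywhere. The supremum over a countable dense set of $\Pi$ gives $\det((D'Z)^\top D'Z)\leq J^2$. Thus $R=D'H\,B_i$ satisfies the determinant inequality in \eqref{john} on $S_i$, and
\begin{equation}\label{drop}
\tr\big(B_i\,D'(H-H_i)\big)\leq-\tfrac12\quad\text{a.e.\ on }S_i\cap\{\det D'H=0\}.
\end{equation}

\medskip
(iii) \emph{The contradiction.} The maps $H$ with $\det D'H=0$ almost everywhere are dense in $L_m$. Indeed, let $G\in L_m$ be null, take $c$ from Lemma \ref{collapse} for $E=G(X)$ and $k=m$, and let $H=c\circ(G+z)$. By Fubini's theorem, for almost every small $z\in\R^m$ the point $G(x)+z$ lies in the interior of an affine piece of $c$ for $\mu$-almost all $x$. These pieces meet the collapsed neighbourhood of $E$, so $c$ is singular on them. Hence almost all of $X$ is covered by finitely many open sets on each of which $H$ takes values in a hyperplane.

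Choose Lipschitz matrix functions $\tilde B_i$ with disjoint supports such that $\|\tilde B_i\|\leq\beta$ and $2m\sum\int\|\tilde B_i-B_i\|\,d\mu<\eps/100$. Choose $H_i'\in L_m$ close to $H_i$ with $\det D'H_i'=0$ almost everywhere, and let
\[
W=\sum_i\tilde B_i(H_i'-H_i)\colon X\to\R^m\times\{0\}\subseteq\R^n .
\]
If the $H_i'$ are close enough to the $H_i$, then $\Lip W\leq3\beta$, the map $V=-\Lambda W/(3\beta)$ is admissible, and \eqref{drop} gives $T(\nabla W)\leq-\eps/10$. Then $T(\nabla V)\geq31/30$, contrary to \eqref{separate}.
\end{proof}

Let $F\colon X\to\R^n$ and $M\colon X\to\R^{n\times n}$ be Lipschitz. We call $(F,M)$ an \emph{$\eps$-pair} if $\Lip F\leq1+\eps$, $\|M\|\leq1$ everywhere, and
\[
\nabla F(x,y)\in M(x)\B+\eps\B\quad\text{for close pairs.}
\]
Condition (B) allows us to make the ellipsoids $M(x)\B$ thin.

\begin{lma}\label{flow}
Assume \textup{(B)}, and let $F\in L_n$ and $\eps\in(0,1)$. There are $\eps$-pairs $(G,M)$ with $|\det M|\leq\eps^n$ everywhere and $G$ arbitrarily close to $F$.
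\end{lma}

\begin{proof}
Let $t=n\log(1/\eps)$ and $\gamma=\eps/(3t)$. By scaling there is $\Lambda$ such that the property in (B) holds, with error $\gamma$, for all $2$-Lipschitz maps. Choose an integer $N$ such that $\tau=t/N$ satisfies $\tau\leq1$ and $\tau\Lambda\leq\eps/3$. Starting from $F_0=F$, $M_0=I$ and $r_0>\operatorname{diam}X$, we construct $\eps$-pairs $(F_j,M_j)$ and decreasing numbers $r_j>0$, for $j\leq N$, such that
\begin{equation}\label{flowinc}
\nabla F_j(x,y)\in M_j(x)\B+j\tau\gamma\B\qquad\text{if }d(x,y)\leq r_j.
\end{equation}
Given $F_j$, take $A_j$ and $V_j$ from (B) with $\|V_j\|_\infty\leq\eps r_j/(6t)$, and let
\[
F_{j+1}=F_j-\tau V_j,\qquad M_{j+1}=(I-\tau A_j)M_j .
\]
Since $\|I-\tau A_j\|\leq1$, \eqref{flowinc} holds for $j+1$ with some $r_{j+1}<r_j$. So $|\nabla F_{j+1}|\leq1+\eps/3$ at distances up to $r_{j+1}$. If $r_{i+1}<d(x,y)\leq r_i$ with $i\leq j$, then
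\[
|\nabla F_{j+1}(x,y)|\leq|\nabla F_i(x,y)|+\tau\Lambda+\sum_{i<l\leq j}\frac{2\tau\|V_l\|_\infty}{r_l}\leq1+\eps .
\]
This completes the construction. As $0\leq\det(I-\tau A_j)\leq e^{-\tau}$, we have $|\det M_N|\leq e^{-t}=\eps^n$. The $V_j$ may be taken as small as we wish, so $(F_N,M_N)$ is as required.
\end{proof}

Next we use one thin direction of the ellipsoids to make any other direction thin, except at points which are sent into finitely many hyperplanes. The construction is a corrugation of the kind used in convex integration.

\begin{lma}\label{corrugate}
For each $\eta\in(0,1)$ there is $\eps\in(0,\eta)$ with the following property. Let $(F,M)$ be an $\eps$-pair, $K\subseteq X$ a compact set and $\xi$ a unit vector. Suppose that $\nu$ is a locally constant unit vector field on an open set $U\supseteq K$ with $|M^\top\nu|\leq\eps$. Then there are $\eta$-pairs $(G,MN)$, with $\|N\|\leq1$ and $G$ arbitrarily close to $F$, such that $G$ sends
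\[
\{x\in K:|(MN)(x)^\top\xi|>\eta\}
\]
into finitely many hyperplanes.
\end{lma}

\begin{proof}
Choose smooth $1$-periodic functions $b,h$ and a closed interval $I_0\subseteq(0,1)$ such that $0\leq b\leq1$, $b=1$ on $I_0$, the mean $\bar b$ of $b$ is at most $\eta/8$, and $h$ has mean $1$ and vanishes outside $I_0+\mathbb Z$. Let $\varphi,\psi$ be periodic functions with $\varphi'=b-\bar b$ and $\psi'=h-1+b-\bar b$. The function $s-\varphi(s)+\psi(s)$ has derivative $h$, so on $\{b\neq1\}$ its values lie in one coset of $\mathbb Z$. Choose $R>1$ with $3\|\psi'\|_\infty/(R-1)\leq\eta/8$, and let $\eps=\eta^2/(32(R+1))$.

On $U$ put $\ell=\xi+R\nu$ and $a=M^\top\ell$, so that $|a-M^\top\xi|\leq R\eps\leq\eta/4$. Let $\chi$ be a cut-off for $K'=\{x\in K:|M^\top\xi|\geq\eta\}$ in $U'=\{x\in U:|a|>\eta/2\}$. On $U'$ let $w=Ma/|a|^2$, so that $\ell\cdot w=1$ and $|w|\leq2/\eta$. For small $\delta>0$ put $s=\ell\cdot F/\delta$ and
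\[
G=F+\delta\chi\Big(-\varphi(s)w+\psi(s)\frac{\ell}{|\ell|^2}\Big),\qquad
N=I-\chi\,b(s)\frac{aa^\top}{|a|^2}.
\]
On $K'$ we have $\ell\cdot G=\delta(s-\varphi(s)+\psi(s))$, and $\ell$ takes finitely many values. So the points of $K'$ where $b(s)\neq1$ are sent into finitely many hyperplanes. At the other points of $K'$ we have $Na=0$, whence $|(MN)^\top\xi|=R|NM^\top\nu|\leq\eta$. On $K\setminus K'$ we have $|(MN)^\top\xi|\leq|M^\top\xi|<\eta$.

It remains to show that $(G,MN)$ is an $\eta$-pair. There is $r>0$, independent of $\delta$, such that for $d(x,y)\leq r$ the following holds. First, $|\nabla F(x,y)-M(x)v|\leq\eps$ for some $v\in\B$. Second, either $x,y\notin\supp\chi$, or both points lie in a fixed compact subset of $U'$ and $\ell(x)=\ell(y)$. In the former case $\nabla G=\nabla F$ and $N(x)=I$. In the latter, with all coefficients evaluated at $x$, the mean value theorem gives $s_1,s_2$ between $s(x)$ and $s(y)$ such that
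\[
\nabla G=\nabla F+\chi\Big(-\varphi'(s_1)w+\psi'(s_2)\frac\ell{|\ell|^2}\Big)(\ell\cdot\nabla F)+O(\delta).
\]
Here $|\ell\cdot\nabla F-a\cdot v|\leq(R+1)\eps$, $|\ell\cdot\nabla F|\leq3$ and $|(a\cdot v)w|\leq1$. Hence
\[
\Big|\nabla G-M\Big(I-\chi b(s_1)\frac{aa^\top}{|a|^2}\Big)v\Big|
\leq\eps+\bar b+\frac{2(R+1)\eps}\eta+\frac{3\|\psi'\|_\infty}{R-1}+O(\delta),
\]
which is at most $\eta/2$ for small $\delta$. With \eqref{far} this gives $\Lip G\leq1+\eta$ for small $\delta$. Once $\delta$ is fixed, $|b(s_1)-b(s(x))|\leq\eta/2$ for close pairs, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monotone}]
By Lemma \ref{duality} it suffices to show that (A) and (B) imply that the null maps are dense in $L_n$. Let $0<\eta\leq1/((n+3)L)$. We show that every $F_0\in L_n$ is $(n,1+\eta)$-reducible on $X$.

Let $q=2^{n^2}$ and $\eps_{qn}=\eta$. For $j=qn,\dots,1$ let $\eps_{j-1}$ be the number which Lemma \ref{corrugate} assigns to $\eps_j$. By Lemma \ref{flow} there is an $(\eps_0/3)$-pair $(F_1,M_1)$, with $F_1$ as close to $F_0$ as we wish, such that the least singular value of $M_1$ is everywhere at most $\eps_0/3$. It is enough to show that $F_1$ is $(n,1+\eta)$-reducible on $X$.

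Divide $\R^{n\times n}$ into a grid of closed cubes of diameter $\eps_0/3$, and colour them with $q$ colours so that cubes of the same colour are disjoint. Taking preimages under $M_1$, and choosing one unit vector for each cube, we obtain compact sets $X_1,\dots,X_q$ covering $X$, open sets $U_a\supseteq X_a$, and locally constant unit vector fields $\nu_a$ on $U_a$, such that $M=M_1$ satisfies
\begin{equation}\label{normals}
|M^\top\nu_a|\leq\eps_0\quad\text{on }U_a\qquad(a=1,\dots,q).
\end{equation}
List the pairs consisting of a colour and a standard basis vector as $(a_i,\xi_i)$, $i=1,\dots,qn$. We prove the following claim by downward induction on $j$. The case $j=0$, $K=X$ is what we need.

\medskip
\emph{Claim. Let $(F,M)$ be an $\eps_j$-pair satisfying \eqref{normals}. Let $K$ be compact, with $|M^\top\xi_i|\leq\eta$ on $K\cap X_{a_i}$ for all $i\leq j$. Then $F$ is $(n,1+\eta)$-reducible on $K$.}

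\medskip
If $j=qn$, then $\|M\|\leq n\eta$ on $K$. Let $\chi$ be a cut-off for $K$ in $\{\|M\|<(n+1)\eta\}$, and let $H=\chi\cdot(\Phi_\delta\circ F)$. Then $|\nabla H|\leq(n+2)\eta+O(\delta)$ below a distance independent of $\delta$, and $\|H\|_\infty=O(\delta)$. So $\Lip H\leq1/L$ for small $\delta$. By (A), $H$ is a uniform limit of $1$-Lipschitz null maps. As $H=\Phi_\delta\circ F$ near $K$, Lemma \ref{fold} gives the claim.

If $j<qn$, apply Lemma \ref{corrugate} with $X_{a_{j+1}}$, $\xi_{j+1}$ and $\nu_{a_{j+1}}$. We obtain an $\eps_{j+1}$-pair $(G,MN)$ and a finite union of hyperplanes $P$. Since $|(MN)^\top\zeta|\leq|M^\top\zeta|$ for all $\zeta$, this pair satisfies the hypotheses of the claim for $j+1$ on every compact subset of $K\setminus G^{-1}(P)$. By Lemma \ref{patch}, with the single open set $X$, the map $G$ is $(n,1+\eta)$-reducible on $K$. Letting $G$ tend to $F$ completes the proof.
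\end{proof}

\subsection{Proof of Theorem \ref{structure}}\label{structureproof}

Let $k=\min\{n,\dS X\}$.

\begin{proof}[Proof of (1)]
Let $\mathcal D_j$ be the set of maps in $L_n$ whose image lies in finitely many $j$-planes. Since $\mathcal D_n=L_n$, it suffices to prove that $\mathcal D_j\subseteq\overline{\mathcal D_{j-1}}$ for $k<j\leq n$. For such $j$ the null maps are dense in $L_j$.

Let $F\in\mathcal D_j$, with image covered by distinct $j$-planes $\Pi_i$, and let $P$ be the union of their pairwise intersections. The sets $U_i=F^{-1}(\Pi_i\setminus P)$ are open and disjoint. On $U_i$ the map $F$ agrees with its orthogonal projection to $\Pi_i$, which we may regard as an element of $L_j$. So $F|_{U_i}$ is $(j,1)$-reducible on every compact subset of $U_i$. By Lemma \ref{patch}, $F$ is $(j,1)$-reducible on $X$, and Lemma \ref{collapse} then gives $F\in\overline{\mathcal D_{j-1}}$.
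\end{proof}

\begin{proof}[Proof of (2)]
We may assume that $k\geq1$. By Proposition \ref{monotone}, some non-empty open subset of $L_k$ contains no null map. Let $\mathcal K$ be a countable family of closed balls whose interiors form a base for $X$. For $K\in\mathcal K$ the set $\mathcal N_K=\{f\in L_k:\Lm^k(f(K))=0\}$ is $\mathcal G_\delta$, because $f\mapsto\Lm^k(f(K))$ is upper semicontinuous. Hence $\overline{\mathcal N_K}\setminus\mathcal N_K$ is meagre. We may therefore fix $f\in L_k$ which is not null and lies in none of these meagre sets. By compactness there is $x_0\in X$ all of whose neighbourhoods have images of positive measure under $f$. Thus $f$ is not $(k,1)$-reducible on any neighbourhood $K\in\mathcal K$ of $x_0$.

Suppose that the maps with $\Hm^k$-null image are dense in a non-empty open set $\mathcal O\subseteq L_n$. Choose $F\in\mathcal O$ which is constant on an open set $U\ni x_0$, a neighbourhood $K\in\mathcal K$ of $x_0$ inside $U$, and a cut-off $\chi$ for $K$ in $U$. Viewing $\R^k$ as a subspace of $\R^n$, put
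\[
F_\delta=F+\chi\cdot(\Phi_\delta\circ f),\qquad\lambda_\delta=\max\{1,\Lip F_\delta\}.
\]
A sufficiently close pair of points lies in $U$ or avoids $\supp\chi$, so \eqref{far} gives $\lambda_\delta=1+O(\delta)$. For small $\delta$ we thus have $F_\delta/\lambda_\delta\in\mathcal O$, and so $F_\delta$ is $(k,\lambda_\delta)$-reducible on $X$. Subtract $F(x_0)$, project to $\R^k$, and restrict to a neighbourhood of $K$ on which $\chi=1$. This shows that the restriction of $\Phi_\delta\circ f$ is $(k,\lambda_\delta)$-reducible on $K$. By Lemma \ref{fold}, so is $f$. Letting $\delta\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of (3)]
If $\liminf h(r)/r^k>0$, then $\Hm^h$ is bounded below by a positive multiple of $\Hm^k$, and (2) applies. Suppose that the lower limit is $0$. Let $N_r(E)$ be the least number of open sets of diameter at most $r$ which cover $E$. For each $j$ the set
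\[
\{f\in L_n:N_r(f(X))\,h(r)<1/j\text{ for some }r<1/j\}
\]
is open and contains $\mathcal D_k$, so it is dense by (1). Hence a typical $f$ satisfies
\begin{equation}\label{gauge}
\liminf_{r\to0}N_r(f(X))\,h(r)=0,
\end{equation}
and in particular $\Hm^h(f(X))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Theorem \ref{structure}(2), together with \eqref{gauge} for the gauges $r^{k+1/j}$, gives the typical Hausdorff and lower box dimensions. The remaining assertions are the next three lemmas.

\begin{lma}
A typical $f\in L_n$ satisfies $\dT f(X)=\min\{n,\dT X\}$.
\end{lma}

\begin{proof}
Write $t=\min\{n,\dT X\}$. For the upper bound we may assume that $t<n$. The set of points of $\R^n$ with at most $t$ rational coordinates has topological dimension $t$, see \cite{HW}. So it suffices to show, for each coordinate projection $\pi\colon\R^n\to\R^{t+1}$ and each rational point $q$, that the open set $\{f:q\notin\pi f(X)\}$ is dense. We may take $q=0$. Let $\Lip F<1$ and $\eps>0$. By \eqref{stablevalues} and the density of Lipschitz maps in $C_{t+1}(X)$, there is a nowhere vanishing Lipschitz map $u$ with $\|u-\pi F\|_\infty<\eps$. Replace the coordinates $\pi F$ of $F$ by $\Theta_\eps\circ\pi F+\tau u$. For small $\tau>0$ the result lies in $L_n$ and is within $2\eps$ of $F$. Where $|\pi F|\leq\eps$ the new coordinates equal $\tau u$, and elsewhere they have positive inner product with $\pi F$. So they omit the value $0$.

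For the lower bound we may assume that $t\geq1$. By the sum theorem \cite{HW}, there is $x_0\in X$ all of whose closed neighbourhoods have dimension at least $t$. Let $\Lip F<1$, with $F$ constant on a closed neighbourhood $K$ of $x_0$. By \eqref{stablevalues} there is a Lipschitz map $u\colon X\to\R^t\subseteq\R^n$ such that $u|_K$ has a stable value. For small $\tau>0$ we have $F+\tau u\in L_n$. Let $\pi$ be the projection to $\R^t$. For all $G$ near $F+\tau u$ the map $\pi G|_K$ has a stable value, and hence so does $\pi|_{G(K)}$. By \eqref{stablevalues}, $\dT G(X)\geq t$. As the maps $F$ are dense, this holds on a dense open set.
\end{proof}

For the upper box dimension we need the ultrametric skeleton theorem of Mendel and Naor \cite[Theorem 1.1]{MN}. It states that for $\theta\in(0,1)$ there is $C_\theta\geq1$ with the following property. If $\mu$ is a Borel probability measure on a compact metric space, then there are a compact subset $S$, an ultrametric $\rho$ on $S$ with $d\leq\rho\leq C_\theta d$, and a probability measure $\nu$ on $S$ such that
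\[
\nu(B(x,R))\leq\mu(B(x,C_\theta R))^{1-\theta}
\]
for all closed balls $B(x,R)$. We map $S$ into a cube by the method of Keleti, M\'ath\'e and Zindulka \cite{KMZ}. For Euclidean sets the upper bound below is in \cite{capacity}.

\begin{lma}\label{box}
Let $E\subseteq X$ be non-empty and compact. Then $\uB f(E)\leq\uB^nE$ for every $f\in L_n$, with equality for a typical $f$.
\end{lma}

\begin{proof}
Call a set $r$-separated if its mutual distances exceed $r$, and let $M_r(A)$ be the largest size of an $r$-separated subset of $A$. If $z_1,\dots,z_N\in\R^n$ are $r$-separated, then ordering them by distance from $z$ and comparing volumes gives
\begin{equation}\label{logsum}
\sum_i\min\{1,r^n/|z_i-z|^n\}\leq C(1+\log N)\qquad(z\in\R^n).
\end{equation}
Let $\mu$ attain the infimum $\gamma=\Capa_r^n(E)^{-1}$. Varying $\mu$ towards a point mass shows that
\begin{equation}\label{potential}
\int\min\{1,r^n/d(x,y)^n\}\,d\mu(y)\geq\gamma\qquad(x\in E).
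\end{equation}
The left side is continuous and has $\mu$-integral $\gamma$, so equality holds on $\supp\mu$.

Let $f\in L_n$, and sum \eqref{potential} over $N=M_r(f(E))$ points with $r$-separated images. By \eqref{logsum} we get $N\gamma\leq C(1+\log N)$, which proves the upper bound.

For the lower bound let $0<t'<t<\uB^nE$. It suffices to show that the open sets
\[
\mathcal O_j=\{f\in L_n:M_r(f(E))>r^{-t'}\text{ for some }r<1/j\}
\]
are dense. Fix $\theta\in(0,1)$ such that $N:=\gamma^{-(1-\theta)}\geq r^{-t}$ for arbitrarily small $r$, and consider such an $r$. Constants $C$ will not depend on $r$. Equality in \eqref{potential} gives $\mu(B(x,R))\leq\gamma(R/r)^n$ for $x\in\supp\mu$ and $R\geq r$. The skeleton theorem, applied to $\supp\mu$, therefore yields $S$, $\rho$ and $\nu$ with
\[
\nu(B(x,R))\leq CN^{-1}(R/r)^n\qquad(x\in S,\ R\geq r).
\]
Partition $S$ into closed $\rho$-balls $S_1,\dots,S_p$ of radius $r$, numbered so that every larger closed $\rho$-ball is a union of consecutive ones. Choose $x_i\in S_i$, and let $s_0=0$ and $s_i=\nu(S_1\cup\dots\cup S_i)$. Then
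\[
s_i-s_{i-1}\leq CN^{-1},\qquad|s_i-s_l|\leq CN^{-1}(d(x_i,x_l)/r)^n\qquad(i,l\geq1).
\]
Fix a $(1/n)$-H\"older surjection $\Gamma\colon[0,1]\to[0,1]^n$ and put $g(x_i)=rN^{1/n}\Gamma(s_i)$. The second estimate shows that $g$ extends to a $C$-Lipschitz map $X\to\R^n$. The first shows that the points $g(x_i)$ are $Cr$-dense in a cube of side $rN^{1/n}$. So there is a set $Y\subseteq E$ of $N'\geq N/C$ points whose images under $g$ are $r$-separated. Subtracting a constant, we may assume that $\|g\|_\infty\leq C$.

Let $\Lip F<1$ and put $G=F+\tau Zg$, where the entries of the $n\times n$ matrix $Z$ are independent and uniform on $[-1,1]$. For small $\tau>0$, chosen independently of $r$, the map $G$ lies in any prescribed neighbourhood of $F$ in $L_n$. The probability that $|G(x)-G(y)|\leq r$ is at most $Cr^n/|g(x)-g(y)|^n$, where $C$ now depends on $\tau$. By \eqref{logsum}, for some $Z$ this happens for at most $CN'(1+\log N')$ pairs in $Y^2$. Tur\'an's theorem then gives
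\[
M_r(G(E))\geq\frac{N'}{C(1+\log N')}.
\]
Hence $G\in\mathcal O_j$ if $r$ is small enough.
\end{proof}

\begin{lma}
We have $\dP f(X)\leq\dP^nX$ for every $f\in L_n$, with equality for a typical $f$.
\end{lma}

\begin{proof}
Recall that $\dP A$ is the infimum of $\sup_i\uB A_i$ over the countable covers of $A$ by compact sets \cite{falconer}. So the inequality follows from Lemma \ref{box}.

Let $0\leq t<\dP^nX$. Remove from $X$ every open set which can be covered by countably many compact sets $E$ with $\uB^nE\leq t$. The remaining compact set $Y$ is non-empty, and $\uB^n\overline{Y\cap U}>t$ for every open set $U$ which meets $Y$. Apply Lemma \ref{box} to these sets, with $U$ in a countable base. For a typical $f$, every non-empty relatively open subset of $f(Y)$ then has upper box dimension greater than $t$. By Baire's theorem in $f(Y)$, this implies $\dP f(Y)\geq t$. Finally, let $t$ tend to $\dP^nX$ along a sequence.
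\end{proof}

\subsection{Proofs of the remaining results}\label{remaining}

From now on the word Lipschitz refers to the original metric $d$.

\begin{lma}\label{lipdense}
For every $\omega$, the Lipschitz maps are dense in $C_n^\omega(X)$.
\end{lma}

\begin{proof}
If $\omega(r)/r$ is bounded there is nothing to prove, so assume that $\omega(r)/r\to\infty$ as $r\to0$. Given $F\in C_n^\omega(X)$, let $F_j$ be obtained by replacing each coordinate $f$ of $F$ by
\[
x\mapsto\inf_y\big(f(y)+\min\{\omega(d(x,y)),jd(x,y)\}\big).
\]
Then $F_j\to F$ uniformly, and $F_j$ has modulus $\sqrt n\min\{\omega(r),jr\}$. So, for fixed $\eta>0$, we have $|F_j(x)-F_j(y)|\leq(1+\eta)\omega(d(x,y))$ unless $d(x,y)$ lies in an interval $[a_j,b_j]$, where $a_j>0$ and $b_j\to0$. Choose $N$ large indices whose intervals are disjoint. The average of the corresponding maps is Lipschitz, is close to $F$, and has modulus $(1+\eta+\sqrt n/N)\omega$. Now divide by this factor, with $\eta$ small and $N$ large.
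\end{proof}

\begin{proof}[Proof of Theorem \ref{properties}]
Parts (1) and (2) follow from Proposition \ref{monotone}. The first inequality in (3) follows from Theorem \ref{main}, since $\dT f(X)\leq\dH f(X)$. The second follows from Lemma \ref{lipdense}, since Lipschitz maps into $\R^k$ are null when $k>\dH X$.

For (4), take a Cantor set $X\subseteq[0,1]$ containing $0$ and $1$ whose gap lengths $l_i$ satisfy $\sum\omega(l_i)<\omega(1)/2$. By concavity, $\sum l_i<1/2$ and $f(x)=\omega(1)x$ belongs to $C_1^\omega(X)$. For $g\in C_1^\omega(X)$, linear interpolation across the gaps shows that $\Lm^1(g(X))\geq|g(1)-g(0)|-\sum\omega(l_i)$. So no map near $f$ is null, and $\dS X_\omega=1$ by (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{unrect}]
In (1) we have $\dS X\leq m$, so Theorem \ref{structure}(1) provides such maps for $k=\dS X$. Conversely, suppose that such maps $g_i$ tend to the inclusion for some $k$. By Kirszbraun's theorem each $f\in L_{k+1}(X)$ has a $1$-Lipschitz extension $\tilde f$ to $\R^m$, and the null maps $\tilde f\circ g_i$ tend to $f$. Hence $\dS X\leq k$ by Theorem \ref{properties}(1).

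In (2), Theorems \ref{batethm} and \ref{properties}(1) give $\dS X\leq k-1$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Suppose that $\mathcal R$ is residual. We may assume that it is a dense $\mathcal G_\delta$ set. The set $\mathcal K_j$ of $j$-Lipschitz maps bounded by $j$ is compact, so it has a finite $4^{-j}$-net $\mathcal F_j\subseteq\mathcal R$. The differences $G-F$ with $G\in\mathcal F_j$, $F\in\mathcal K_j$ and $\|G-F\|_\infty\leq4^{-j}$ are equicontinuous, so they have a common modulus $\omega_j\leq2\cdot4^{-j}$. Put $\omega_0=\sum_jj\omega_j$, and let $\omega\geq\omega_0$.

By Lemma \ref{lipdense}, the Lipschitz maps $F$ with modulus $(1-\eta)\omega$ for some $\eta>0$ are dense in $C_n^\omega(X)$. For large $j$, such an $F$ lies in $\mathcal K_j$, and a map $G\in\mathcal F_j$ within $4^{-j}$ of $F$ has modulus $(1-\eta+1/j)\omega\leq\omega$. Thus $\mathcal R\cap C_n^\omega(X)$ is a dense $\mathcal G_\delta$ subset of $C_n^\omega(X)$.

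If $\mathcal R$ is not residual, then $\mathcal R\cap\mathcal O$ is meagre for some non-empty open set $\mathcal O$. For all large $\omega$ the set $\mathcal O$ meets $C_n^\omega(X)$, and by the first part $\mathcal R\cap\mathcal O\cap C_n^\omega(X)$ is meagre in $C_n^\omega(X)$. So $\mathcal R\cap C_n^\omega(X)$ is not residual there.
\end{proof}

\end{document}
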